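\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cs}{cs}
\newcommand{\pr}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}

\title[A two-point proof of half-space intersection properties]{A two-point proof of the half-space intersection properties for minimal hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Naff and Zhu proved that two closed embedded minimal hypersurfaces of the sphere meet in every closed hemisphere, together with analogues for free boundary minimal hypersurfaces in space form balls and for shrinkers. We derive all three theorems, and their local forms, from the second derivative test for $u(x)u(y)/|x-y|^2$, where $u$ is an explicit polynomial of degree at most two. The argument is self-contained and also applies to immersed hypersurfaces.
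\end{abstract}
\maketitle

\section{Introduction}

By a theorem of Frankel \cite{Fra66}, two closed minimal hypersurfaces of the round sphere always have a point in common. Naff and Zhu \cite{NZ24} showed, in three settings, that such a point can be found in a prescribed part of the ambient space. The purpose of this note is to give one elementary proof of all three results. They are stated in \cite{NZ24} for embedded hypersurfaces, but we will not need that assumption. Throughout, hypersurfaces are nonempty, smooth, immersed and of dimension $n\geq 1$.

We begin with the sphere.

\begin{theorem}\label{thm:sphere}
Two closed minimal hypersurfaces of $\mathbb{S}^{n+1}$ have a common point in every closed hemisphere.
\end{theorem}

The second result concerns a geodesic ball in a space form. A half-ball is the part of the ball on one side of a totally geodesic hypersurface through its centre.

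\begin{theorem}\label{thm:ball}
Let $M\in\{\mathbb{H}^{n+1},\mathbb{R}^{n+1},\mathbb{S}^{n+1}\}$, and let $B_R\subset M$ be a geodesic ball of radius $0<R<\operatorname{diam}M$. Two compact free boundary minimal hypersurfaces in $\overline{B}_R$ have a common point in every closed half-ball.
\end{theorem}

The third concerns shrinkers, that is, hypersurfaces of $\mathbb{R}^{n+1}$ with $\vec H=-\frac12x^\perp$. It gives an explicit radius in a theorem of Colding and Minicozzi \cite{CM23}.

\begin{theorem}\label{thm:shrinker}
Two properly immersed shrinkers without boundary in $\mathbb{R}^{n+1}$ have a common point in the ball $\{|x|\leq 2\sqrt n\}$.
\end{theorem}

Two proofs are given in \cite{NZ24}.
\begin{enumerate}
\item The first solves a Plateau problem between the hypersurfaces and classifies the stable, possibly singular, solution. Arguments of this kind underlie the two-piece theorems of Ros \cite{Ros95} and Lima--Menezes \cite{LM21}.
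\item The second makes the half-space complete by a conformal change. A length variation with a Bakry--\'Emery curvature bound shows that the distance to each hypersurface is a viscosity supersolution. The strong maximum principle and a rigidity analysis by Bochner's formula then finish the proof.
\end{enumerate}
Earlier, rotation arguments had been proposed by Assimos \cite{As20} for Theorem \ref{thm:sphere}, and by Barbosa, de Carvalho and Santos \cite{BCS21} for the Euclidean case of Theorem \ref{thm:ball}. Such an argument has to exclude a first contact along the edge where the hypersurfaces are cut off. We have not been able to verify that step in these preprints, and we do not use them.

Our proof maximises
\[
\Phi(x,y)=\frac{u(x)\,u(y)}{|x-y|^2},\qquad x\in\Sigma_0,\quad y\in\Sigma_1,
\]
where $|x-y|$ is chordal distance and $u(x)=a|x|^2+\langle b,x\rangle+c$. For $u$ of this form, the tangent spaces at a maximising pair are mirror images of each other. Moving the two points in mirror directions gives an inequality involving only $u$ (Lemma \ref{lem:two-point}), and in each setting we write down a $u$ that violates it. The violation is strict, so there is no equality case to analyse. We need no geometric measure theory, comparison geometry, viscosity solutions or strong maximum principle.

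Several ingredients come from earlier work. Up to a small perturbation, our functions $u$ are the test functions of \cite{NZ24}. Moreover, in a space form and before perturbing, $1+1/(2\Phi)$ is the hyperbolic cosine of the distance in the conformal metric $u^{-2}g$ of method (2), so that method is the closest antecedent of ours. It descends in turn from Ilmanen's barrier and localised avoidance principles (\cite{Ilm96}, \cite[Appendix C]{CCMS20}); see \cite{CM26} for other local distance estimates. Maximum principles for two-point functions built from chordal distance go back to Huisken \cite{Hui98}, and the use of mirror frames is borrowed from the work of Andrews \cite{And12} and Brendle \cite{Bre13}. What we add is Lemma \ref{lem:two-point}, and a perturbation of $u$ that makes the interior and boundary inequalities strict at the same time. We do not treat the later extension of Theorem \ref{thm:ball} to warped products \cite{NZ25}.

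\subsection{More general statements}

As in \cite{NZ24}, the hypersurfaces only have to be defined in the region where the intersection is sought. Closures below are taken in the whole space form.

\begin{theorem}\label{thm:sphere-local}
Let $\Sigma_0,\Sigma_1$ be minimal hypersurfaces without boundary, properly immersed in an open hemisphere of $\mathbb{S}^{n+1}$. Then $\overline\Sigma_0\cap\overline\Sigma_1\neq\emptyset$.
\end{theorem}

\begin{theorem}\label{thm:ball-local}
Let $B_R\subset M$ be as in Theorem \ref{thm:ball}, and let $M_+$ be an open half-space bounded by a totally geodesic hypersurface through the centre. Let $\Sigma_0,\Sigma_1$ be minimal hypersurfaces, properly immersed in $\overline B_R\cap M_+$, which meet $\pr B_R$ orthogonally along their (possibly empty) boundaries. Then $\overline\Sigma_0\cap\overline\Sigma_1\neq\emptyset$.
\end{theorem}

\begin{theorem}\label{thm:shrinker-local}
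Let $\Sigma_0,\Sigma_1$ be shrinkers without boundary, properly immersed in the open ball $\{|x|<2\sqrt n\}\subset\mathbb{R}^{n+1}$. Then $\overline\Sigma_0\cap\overline\Sigma_1\neq\emptyset$.
\end{theorem}

No regularity is assumed at points of $\overline\Sigma_i\setminus\Sigma_i$. When the closures are properly embedded hypersurfaces with boundary, the conclusion says that either the boundaries or the interiors meet. These are Theorems 4, 5 and 6 of \cite{NZ24}, in the numbering of the arXiv version.

\subsection{Outline}
Section \ref{sec:prelim} fixes notation and proves the two-point lemma. Section \ref{sec:space-forms} applies it to hemispheres and half-balls together, and Section \ref{sec:gaussian} applies it to shrinkers.

\section{Preliminaries}\label{sec:prelim}

\subsection{Space forms and shrinkers}

We realise the space form $M$ of curvature $\kappa\in\{-1,0,1\}$ in a vector space $E$ with a nondegenerate scalar product $\langle\cdot,\cdot\rangle$, and write $|v|^2=\langle v,v\rangle$. For $\kappa=0$ we take $M=E=\mathbb{R}^{n+1}$. For $\kappa=1$ we take $\{|x|^2=1\}$ in $E=\mathbb{R}^{n+2}$, and for $\kappa=-1$ one sheet of $\{|x|^2=-1\}$ in Minkowski space $E=\mathbb{R}^{n+1,1}$. Let $\sn t$ be $\sinh t$, $t$ or $\sin t$ for $\kappa=-1,0,1$, and let $\cs=\sn'$. For $x,y\in M$ at distance $d$ we have $|x-y|^2=4\sn^2(d/2)$, which is positive for $x\neq y$ and strictly increasing in $d$.

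We use the same letter for a point of a hypersurface $\Sigma$ and its image in $M$. Set
\[
\begin{array}{lll}
\cL=\Delta_\Sigma, & \mu=n\kappa, & \text{if $\Sigma\subset M$ is minimal},\\[3pt]
\cL=\Delta_\Sigma-\frac12\langle x,\nabla^\Sigma\,\cdot\,\rangle,\quad & \mu=\frac12,\quad & \text{if $\Sigma\subset\mathbb{R}^{n+1}$ is a shrinker},
\end{array}
\]
and put $L=\cL+\mu$. In both cases the equation of $\Sigma$ says that the position vector satisfies $\cL x=-\mu x$. Thus $L$ annihilates linear functions, and for fixed $y$ the product rule gives
\begin{equation}\label{eq:chord}
\cL|x-y|^2=2n-2\mu\langle x,x-y\rangle.
\end{equation}

\subsection{A two-point lemma}

\begin{lemma}\label{lem:two-point}
Let $\Sigma_0,\Sigma_1$ be both minimal hypersurfaces of $M$, or both shrinkers. Let $u(x)=a|x|^2+\langle b,x\rangle+c$, with $a,c\in\mathbb{R}$ and $b\in E$. Suppose that
\[
\Phi(x,y)=\frac{u(x)\,u(y)}{|x-y|^2}
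\]
has a local maximum on $\Sigma_0\times\Sigma_1$ at a pair $(p,q)$ of interior points, distinct in $M$, with $u(p),u(q)>0$. Then
\[
\frac{Lu}{u}(p)+\frac{Lu}{u}(q)\leq0,
\]
where the first term is computed on $\Sigma_0$ and the second on $\Sigma_1$.
\end{lemma}

\begin{proof}
Put $z=p-q$ and $Q=|z|^2>0$. The reflection $\sigma v=v-2\langle v,z\rangle z/Q$ is a linear isometry of $E$.

\smallskip
\emph{Step 1: $\sigma(T_p\Sigma_0)=T_q\Sigma_1$.} Geometrically, the reason is that one sphere or hyperplane touches $\Sigma_0$ at $p$ and $\Sigma_1$ at $q$. It is the zero set of
\[
h(x)=Q\,u(x)-u(p)|x-q|^2-u(q)|x-p|^2.
\]
Indeed $h(p)=h(q)=0$, and the inequality $\Phi(x,q)\leq\Phi(p,q)$ says that
\[
h(x)\leq-u(q)|x-p|^2\qquad\text{for $x\in\Sigma_0$ near $p$}.
\]
So $h\not\equiv0$ on $M$, and $dh$ vanishes on $T_p\Sigma_0$. By symmetry, $dh$ vanishes on $T_q\Sigma_1$.

On $M$ we can write
\[
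h(x)=\langle\xi,x-p\rangle+\alpha|x-p|^2
\]
with $\xi\in E$ and $\alpha\in\mathbb{R}$. If $\kappa\neq0$ we take $\alpha=0$, as we may because $|x|^2$ is constant on $M$. From $h(q)=0$ we get $\langle\xi,z\rangle=\alpha Q$. Hence $\xi\neq0$, since otherwise $h\equiv0$. It also follows that $\sigma\xi=\xi-2\alpha z$, which is the gradient at $q$ of the displayed expression. Therefore
\[
\xi\perp T_p\Sigma_0,\qquad \sigma\xi\perp T_q\Sigma_1 .
\]
This proves the claim if $\kappa=0$. If $\kappa\neq0$, then $\langle p,z\rangle=Q/2$ and $\langle\xi,z\rangle=0$, so $\sigma p=q$ and the vectors $p,\xi$ are linearly independent. Counting dimensions, $T_p\Sigma_0=\{p,\xi\}^\perp$ and $T_q\Sigma_1=\{\sigma p,\sigma\xi\}^\perp$, and the claim follows again.

\smallskip
\emph{Step 2: the second derivative test.} Near $(p,q)$ let
\[
F=\log\Phi=\log u(x)+\log u(y)-\log|x-y|^2 .
\]
Apply the formula $\cL\log f=\cL f/f-|\nabla\log f|^2$ in the variable $x$. At the critical point $(p,q)$, the functions $\log u(x)$ and $\log|x-y|^2$ have the same gradient along $\Sigma_0$, so the gradient terms cancel. The same holds in $y$. By \eqref{eq:chord}, at $(p,q)$,
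\begin{align*}
\Delta_xF=\cL_xF&=\frac{\cL u}{u}(p)-\frac{2n-2\mu\langle p,z\rangle}{Q},\\
\Delta_yF=\cL_yF&=\frac{\cL u}{u}(q)-\frac{2n+2\mu\langle q,z\rangle}{Q}.
\end{align*}
Only the last term of $F$ has mixed derivatives. For $v\in T_p\Sigma_0$ and $w\in T_q\Sigma_1$, they are
\[
\nabla^2F\big((v,0),(0,w)\big)=\frac{2\langle v,w\rangle}{Q}-\frac{4\langle v,z\rangle\langle w,z\rangle}{Q^2}=\frac2Q\langle\sigma v,w\rangle .
\]
Let $e_1,\dots,e_n$ be an orthonormal basis of $T_p\Sigma_0$. By Step 1, the vectors $\sigma e_i$ form an orthonormal basis of $T_q\Sigma_1$. Since $(p,q)$ is a local maximum,
\[
0\geq\sum_{i=1}^n\nabla^2F\big((e_i,\sigma e_i),(e_i,\sigma e_i)\big)
=\Delta_xF+\Delta_yF+\frac{4n}{Q}
=\frac{\cL u}{u}(p)+\frac{\cL u}{u}(q)+2\mu.\qedhere
\]
\end{proof}

\section{Frankel properties in hemispheres and geodesic half-balls}\label{sec:space-forms}

In this section $B$ denotes one of the following:
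\begin{enumerate}
\item[(I)] the whole sphere $M=\mathbb{S}^{n+1}$, so that $\pr B=\emptyset$;
\item[(II)] a geodesic ball $B_R\subset M$ with $0<R<\operatorname{diam}M$, centre $o$ and outer unit normal $\eta$. If $\kappa=0$ we take $o=0$.
\end{enumerate}
The given closed hemisphere or half-ball is $\overline B\cap\{\ell\geq0\}$ for a linear function $\ell$ on $E$, with $\ell(o)=0$ in case (II). We say that a hypersurface $\Sigma\subset\overline B$, compact or not, has \emph{free boundary} if $\pr\Sigma\subset\pr B$ and the outer conormal of $\Sigma$ is $\eta$. In case (I) this means $\pr\Sigma=\emptyset$, and all statements about boundaries below can be skipped.

\subsection{The test function}

Write $f_y(x)=|x-y|^2$ for $x,y\in M$. If $\kappa\neq0$, then $2\langle x,x-y\rangle=f_y(x)$. So for every $\kappa$, equation \eqref{eq:chord} gives, on any minimal hypersurface,
\begin{equation}\label{eq:interior}
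L\ell=0,\qquad Lf_y=2n.
\end{equation}
Along $\pr B$ define $\cB f=\sn(R)\,\pr_\eta f-\cs(R)\,f$. Then
\begin{equation}\label{eq:boundary}
\cB\ell=0,\qquad \cB f_y(x)=|x-o|^2-|y-o|^2 .
\end{equation}
To see this, follow the radial geodesic from $x\in\pr B$ back to the centre, which gives $o=\cs(R)\,x-\sn(R)\,\eta$. Hence $\cB\ell=-\ell(o)=0$. If $\kappa=0$, then $\cB f_y=2\langle x,x-y\rangle-|x-y|^2=|x|^2-|y|^2$. If $\kappa\neq0$, then $f_y=2\kappa-2\langle x,y\rangle$ and $\langle o,x\rangle=\kappa\cs(R)$, so $\cB f_y=2\langle o,y\rangle-2\langle o,x\rangle$. In both cases we obtain \eqref{eq:boundary}.

In particular, $\cB f_y\geq0$ if $y\in\overline B$, and $\cB f_y<0$ if $y\notin\overline B$. In case (II) fix a point $y_*\in M\setminus\overline B$, which exists because $R<\operatorname{diam}M$. In case (I) fix $y_*\in M$ with $\ell(y_*)<0$. For $\eps\geq0$ set
\[
u_\eps=\ell+\eps f_{y_*},\qquad \Phi_\eps(x,y)=\frac{u_\eps(x)\,u_\eps(y)}{|x-y|^2}.
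\]
The function $u_\eps$ has the form required in Lemma \ref{lem:two-point}. For $\eps>0$, \eqref{eq:interior} and \eqref{eq:boundary} give
\begin{equation}\label{eq:strict}
Lu_\eps>0\ \text{ on any minimal hypersurface},\qquad \cB u_\eps<0\ \text{ on }\pr B.
\end{equation}

\begin{proposition}\label{prop:no-max}
Let $\Sigma_0,\Sigma_1\subset\overline B$ be minimal hypersurfaces with free boundary, and let $\eps>0$. Then $\Phi_\eps$ has no local maximum on $\Sigma_0\times\Sigma_1$ at a pair $(p,q)$ of distinct points of $M$ with $u_\eps(p),u_\eps(q)>0$.
\end{proposition}

\begin{proof}
Suppose $(p,q)$ is such a maximum. If $p\in\pr\Sigma_0$, then the outer conormal derivative of $\Phi_\eps(\cdot,q)$ at $p$ is nonnegative. But $\sn(R)>0$ and $q\in\overline B$, so at $p$
\[
\pr_\eta\log\Phi_\eps(\cdot,q)=\frac{1}{\sn(R)}\left(\frac{\cB u_\eps}{u_\eps}-\frac{\cB f_q}{f_q}\right)<0 .
\]
Thus $p$ is an interior point, and by symmetry so is $q$. Now Lemma \ref{lem:two-point} contradicts $Lu_\eps>0$.
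\end{proof}

\subsection{Proof of Theorems \ref{thm:sphere-local} and \ref{thm:ball-local}}

We have $\ell>0$ on $\Sigma_i$, and by properness $\ell=0$ on $\overline\Sigma_i\setminus\Sigma_i$. Suppose the compact sets $\overline\Sigma_0,\overline\Sigma_1$ are disjoint. Then the functions $\Phi_\eps$ are continuous on $\overline\Sigma_0\times\overline\Sigma_1$ and converge uniformly to $\Phi_0$ as $\eps\to0$. The limit is positive on $\Sigma_0\times\Sigma_1$ and zero elsewhere. So for small $\eps>0$, the maximum of $\Phi_\eps$ is attained in $\Sigma_0\times\Sigma_1$. Since $u_\eps\geq\ell>0$ on each $\Sigma_i$, this contradicts Proposition \ref{prop:no-max}. \qed

\subsection{Proof of Theorems \ref{thm:sphere} and \ref{thm:ball}}

Let $\Sigma_0,\Sigma_1\subset\overline B$ be compact minimal hypersurfaces with free boundary. First, each $\Sigma_i$ meets $\{\ell\geq0\}$. Otherwise $\max_{\Sigma_i}u_\eps$ is negative for $\eps=0$ and positive for large $\eps$, hence zero for some $\eps>0$. Where this zero maximum is attained, we have $Lu_\eps\leq0$ if the point is interior, and $\cB u_\eps\geq0$ if it lies on the boundary. Both contradict \eqref{eq:strict}.

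Now fix any $\eps>0$. Since $y_*\notin\overline B\cap\{\ell\geq0\}$, the function $u_\eps$ is positive somewhere on each $\Sigma_i$. If the compact sets $\Sigma_i\cap\{u_\eps\geq0\}$ were disjoint, $\Phi_\eps$ would attain a positive maximum on their product. As $u_\eps>0$ at both maximising points, this would be a local maximum on $\Sigma_0\times\Sigma_1$, contrary to Proposition \ref{prop:no-max}. So there is $x_\eps\in\Sigma_0\cap\Sigma_1$ with $u_\eps(x_\eps)\geq0$. Any limit point of $x_\eps$ as $\eps\to0$ lies in $\Sigma_0\cap\Sigma_1\cap\{\ell\geq0\}$. \qed

\section{Frankel properties in Gaussian space}\label{sec:gaussian}

For shrinkers no perturbation is needed. Take $u=4n-|x|^2$. By \eqref{eq:chord}, on any shrinker,
\begin{equation}\label{eq:shrinker}
\cL|x|^2=2n-|x|^2,\qquad\text{and hence}\qquad Lu=\tfrac12|x|^2 .
\end{equation}

\subsection{Proof of Theorem \ref{thm:shrinker-local}}

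Suppose the closures are disjoint. Then $\Phi$ is continuous on the compact set $\overline\Sigma_0\times\overline\Sigma_1$. It is positive on $\Sigma_0\times\Sigma_1$ and, by properness, zero elsewhere. So it attains its maximum at some $(p,q)\in\Sigma_0\times\Sigma_1$. Lemma \ref{lem:two-point} and \eqref{eq:shrinker} give
\[
\frac{|p|^2}{u(p)}+\frac{|q|^2}{u(q)}\leq0 .
\]
Thus $p=q=0$, a contradiction. \qed

\subsection{Proof of Theorem \ref{thm:shrinker}}

By properness, $|x|^2$ attains its minimum on each of the two shrinkers $\Sigma_i$, and \eqref{eq:shrinker} shows that this minimum is at most $2n$. So the hypersurfaces $\Sigma_i\cap\{|x|<2\sqrt n\}$ are nonempty and properly immersed in the open ball. By Theorem \ref{thm:shrinker-local} their closures meet, and these closures lie in $\Sigma_i\cap\{|x|\leq2\sqrt n\}$. \qed

\end{document}
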